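\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\textit{\roman*})}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title[Weak Anomalous Dissipation for the 3D Primitive Equations]{Weak Anomalous Dissipation for the 3D Primitive Equations in a Closed Basin and Lower Bounds on the Dissipation of the Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional primitive equations in a closed basin with no-slip bottom and walls, driven by a white-in-time force which does not depend on the viscosity $\nu$. We prove that every stationary solution satisfies $\nu\,\E\|v\|_{L^2}^2\lesssim 1/\log(1/\nu)$. The weak anomalous dissipation property of Bedrossian, Coti Zelati, Punshon-Smith and Weber therefore holds for these equations, with no symmetry or non-degeneracy assumption, and the energy flux is asymptotically constant over a growing range of modes. For a dissipation $\nu(-\Delta)^s$ with $s\geqslant 2$ the mean energy is $O(\nu^{-1/(2s-1)})$. We also treat the anisotropic Navier--Stokes equations when the aspect ratio and the viscosity tend to zero, at any relative rate. The proof tests the equation against a dilation field corrected in a bottom layer, and the energy balance controls the error. To our knowledge, the property was not known for any three-dimensional incompressible fluid model driven by a fixed additive white noise.
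\end{abstract}

\maketitle

\section{Introduction}

\subsection{The primitive equations}
Let $D\subset\mathbb{R}^2$ be a bounded Lipschitz domain and let $h$ be a smooth positive function defined near $\overline D$. We work in the basin
\[
\Omega\coloneqq\{(x,z) : x\in D,\ -h(x)<z<0\}\,,
\]
and we denote by $\Gamma$ the closed part of $\partial\Omega$ formed by the bottom and the side walls. The subject of this article is the system of primitive equations
\begin{equation}\label{PE}\tag{PE${}_\nu$}
\left\{
\begin{array}{rcl}
\partial_t v+u\cdot\nabla v+fv^\perp+\nabla_x p+\nu(-\Delta)^s v&=&F+\partial_t\zeta\\
\partial_z p&=&0\\
\nabla\cdot u&=&0\,.
\end{array}
\right.
\end{equation}
The velocity $u=(v,w)$ has horizontal part $v\in\mathbb{R}^2$ and vertical part $w$. The operators $\nabla$ and $\Delta$ act on all three variables, $f\in\mathbb{R}$ is the Coriolis parameter and $s\geqslant1$ is an integer. The main case is $s=1$, which is the ordinary viscosity. The force consists of a steady part $F\in L^\infty(\Omega,\mathbb{R}^2)$ and of a noise, where
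\begin{equation}\label{noise}
\zeta(t)=\sum_{n\geqslant1}\beta_n(t)\phi_n\,,\qquad \varepsilon\coloneqq\frac12\sum_{n\geqslant1}\|\phi_n\|_{L^2}^2<\infty\,,
\end{equation}
and the $\beta_n$ are independent Brownian motions. The number $\varepsilon$ is the rate at which the noise injects energy.

On $\Gamma$ we impose the no-slip condition: $v$ vanishes together with its derivatives of order less than $s$. The surface $z=0$ is a rigid lid, on which $w=0$ and $v$ satisfies the natural boundary conditions ($\partial_zv=0$ if $s=1$). Since $w$ vanishes on the bottom, it is a function of $v$:
\begin{equation}\label{w}
w(v)(x,z)=-\int_{-h(x)}^z\nabla_x\cdot v(x,z')\dd z'\,.
\end{equation}

The mathematical study of these equations goes back to~\cite{LTW}. For $s=1$, global strong solutions were obtained in~\cite{CT}, and in~\cite{KZ} for a no-slip bottom. Invariant measures in a periodic setting were constructed in~\cite{GKVZ}. We work with stationary martingale solutions satisfying the mean energy inequality
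\begin{equation}\label{energy}
\nu\,\E\|\nabla^sv\|_{L^2}^2\leqslant\varepsilon+\E(F,v)_{L^2}\,,
\end{equation}
which we simply call \emph{stationary solutions} (see Definition~\ref{def}). The method of Flandoli and Gatarek~\cite{FG} gives the following.

\begin{proposition}\label{exist}
For every $\nu>0$ the system~\eqref{PE} has a stationary solution.
\end{proposition}

\subsection{Main results}
Unless otherwise stated, constants depend only on $D$, $h$ and $s$.

\subsubsection{Weak anomalous dissipation for~\eqref{PE}}
Let $F=0$. By~\eqref{energy} and the Poincar\'e inequality, $\E\|v\|_{L^2}^2\lesssim\varepsilon/\nu$. For the linear Stokes problem the energy is indeed of order $1/\nu$. A turbulent fluid should store much less, because the nonlinearity carries energy to small scales. Following~\cite{BCPW}, a family of stationary solutions driven by a fixed noise is said to exhibit \emph{weak anomalous dissipation} if
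\begin{equation}\label{WAD}\tag{WAD}
\lim_{\nu\to0}\nu\,\E\|v_\nu\|_{L^2}^2=0\,.
\end{equation}
The existence of such a family is posed in~\cite{BCPW} as an open problem for the Navier--Stokes equations on $\mathbb{T}^3$. Our first result settles the corresponding problem for the primitive equations in a basin, for all noises and all stationary solutions.

\begin{theorem}[Weak anomalous dissipation]\label{mainWAD}
Let $F=0$ and $\nu\leqslant16^{-s}$, and let $v$ be a stationary solution of~\eqref{PE}.
\begin{enumerate}
\item If $s=1$, then
\[
\E\|v\|_{L^2}^2\leqslant C(1+f^2)+\frac{C\varepsilon}{\nu\log(1/\nu)}\,.
\]
\item If $s\geqslant2$, then
\[
\E\|v\|_{L^2}^2\leqslant C(1+f^2)+C\varepsilon^{\frac{4s-1}{6s-3}}\,\nu^{-\frac1{2s-1}}\,.
\]
\end{enumerate}
In particular, every family of stationary solutions driven by a fixed noise satisfies~\eqref{WAD}.
\end{theorem}

As $s\to\infty$ the exponents in (\textit{ii}) tend to those of Kolmogorov's prediction $\E\|v\|_{L^2}^2\simeq\varepsilon^{2/3}$.

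\begin{remark}\label{remFD}
Let $f=0$. The process $\tilde v(t)=\sqrt\nu\,v(\sqrt\nu\,t)$ solves the equation with viscosity $\kappa=\nu^{3/2}$ and noise amplitude $\sqrt\kappa$. This is the fluctuation-dissipation scaling of Kuksin~\cite{Kuk}. Theorem~\ref{mainWAD} identifies the inviscid limit in this scaling: by interpolation with~\eqref{energy}, the law of $\tilde v(t)$ converges to the Dirac mass at $0$ in $H^r$ for every $r<s$. For the 2D Navier--Stokes equations on the torus, the limit measures are instead non-trivial~\cite{Kuk}.
\end{remark}

It follows that the injected energy leaves every finite set of modes. Let $(e_n)$ be any orthonormal basis of the energy space made of smooth test fields, and let $\Pi_N$ be the mean energy flux out of the first $N$ modes, defined in~\eqref{flux}.

\begin{theorem}[Constant energy flux]\label{mainFlux}
Let $F=0$ and fix $f$, the noise and the basis. There exist integers $N_\nu$, tending to infinity as $\nu\to0$, such that every family of stationary solutions satisfies
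\[
\lim_{N_0\to\infty}\ \limsup_{\nu\to0}\ \sup_{N_0\leqslant N\leqslant N_\nu}|\Pi_N-\varepsilon|=0\,.
\]
\end{theorem}

The hydrostatic balance $\partial_zp=0$ need not be exact. Consider the Navier--Stokes equations in the basin of depth $\lambda h$, with horizontal viscosity $\nu$ and vertical viscosity $\lambda^2\nu$. This is the usual geophysical scaling~\cite{AG}. After stretching the vertical variable they become, on $\Omega$,
\begin{equation}\label{NS}\tag{NS${}_{\nu,\lambda}$}
\left\{
\begin{array}{rcl}
\partial_t v+u\cdot\nabla v-\nu\Delta v+\nabla_x p&=&\partial_t\zeta\\
\lambda^2(\partial_t w+u\cdot\nabla w-\nu\Delta w)+\partial_z p&=&0\\
\nabla\cdot u&=&0\,,
\end{array}
\right.
\end{equation}
with $u=0$ on $\Gamma$, and $w=0$, $\partial_zv=0$ on the surface.

\begin{theorem}[Thin basins]\label{mainNS}
If $\nu+\lambda\leqslant2^{-8}$, then every stationary solution of~\eqref{NS} satisfies
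\[
\nu\,\E\left[\|v\|_{L^2}^2+\lambda^2\|w\|_{L^2}^2\right]\leqslant\frac{C(1+\varepsilon)}{\log\frac1{\nu+\lambda}}\,.
\]
\end{theorem}

\subsubsection{Lower bounds on the dissipation of solutions to~\eqref{PE}}
Theorem~\ref{mainWAD} comes from a relation between energy and dissipation which also covers steady forces and freely decaying flows. Set
\[
\Lambda(R)\coloneqq\frac{R}{\log R}\quad\text{if }s=1\,,\qquad \Lambda(R)\coloneqq R^{\frac3{4s-1}}\quad\text{if }s\geqslant2\,.
\]

\begin{theorem}[Dissipation estimates]\label{mainDiss}
There are constants $c,C>0$ such that the following holds.
\begin{enumerate}
\item Let $v$ be a stationary solution of~\eqref{PE}. Set $U^2=\E\|v\|_{L^2}^2$, $\mathcal{E}=\nu\,\E\|\nabla^sv\|_{L^2}^2$ and $\Rey=U/\nu$. If $\Rey\geqslant16^s$ and $U^2\geqslant C(f^2+\|F\|_{L^\infty})$, then
\[
\mathcal{E}\geqslant c\,\frac{U^3}{\Lambda(\Rey)}\,.
\]
\item Let $v$ be a Leray--Hopf solution of~\eqref{PE} with $f=0$, $F=0$ and $\zeta=0$. Set $U=\|v(0)\|_{L^2}$ and $\Rey=U/\nu$. If $\Rey\geqslant16^s$, then for all $t>0$,
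\[
\|v(t)\|_{L^2}^2\leqslant CU^2\Big(\frac{T_*}{t}\Big)^{1/2},\qquad T_*\coloneqq\frac{\Lambda(\Rey)}{U}\,.
\]
\end{enumerate}
\end{theorem}

The Poincar\'e inequality gives only the laminar rate $\mathcal{E}\gtrsim U^3/\Rey$ and the decay time $1/\nu$. The zeroth law of turbulence would correspond to a bounded $\Lambda$. For a fixed steady force, (\textit{i}) and~\eqref{energy} give $U=O(1/(\nu\log\frac1\nu))$ if $s=1$, and $U=O(\nu^{-3/(8s-5)})$ if $s\geqslant2$. Thus no such force sustains a flow of the laminar size $1/\nu$.

\subsubsection{Limitations of the results}
The original problem of~\cite{BCPW}, on $\mathbb{T}^3$, is not solved here, and our argument cannot treat~\eqref{NS} with $\lambda$ fixed. Indeed, the Euler equations have smooth compactly supported steady solutions~\cite{Gav}. They annihilate the nonlinear term against every divergence-free field, so the analogue of Proposition~\ref{field} below is false.

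We do not prove that the energy is bounded uniformly in $\nu$, and we do not claim that our rates are optimal. Nor do we locate the dissipation. It may take place in boundary layers, so Theorem~\ref{mainFlux} does not yield a $4/5$ law in the interior.

Both the walls and the no-slip bottom are needed. Take $s=1$, $h=1$, $f=0$ and $F=0$. If $D$ is replaced by $\mathbb{T}^2$, let $\phi=(\cos\frac{\pi z}{2},0)$. If $D$ is the unit disc and the bottom is stress-free, let $\phi=J_1(j|x|)x^\perp/|x|$, where $j>0$ is a zero of the Bessel function $J_1$. In both cases $\phi$ is an eigenfunction of the Laplacian and its nonlinear term is the gradient of a function of $x$. For $\zeta=\beta_1\phi$ there is then a stationary solution $Z(t)\phi$, with $Z$ an Ornstein--Uhlenbeck process, and~\eqref{WAD} fails.

\subsection{Existing results on anomalous dissipation}
Earlier work falls into three groups.
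\begin{enumerate}
\item \emph{Conditional results.} On $\mathbb{T}^3$, property~\eqref{WAD} implies the averaged $4/3$ and $4/5$ laws~\cite{BCPW}. Local versions in bounded domains are proved in~\cite{Pap}.
\item \emph{Simpler models.} Property~\eqref{WAD}, or a stronger one, holds for the Burgers equation~\cite{BK}, for a dyadic shell model~\cite{FGV}, and for passive scalars in relaxation enhancing flows~\cite{BCG} or in stochastic flows of fixed viscosity~\cite{BBP}.
\item \emph{Constructions.} Anomalous dissipation for the 3D Navier--Stokes equations has been obtained with specially designed forces which depend on $\nu$, see~\cite{BD,Che,HPZZ,Li}. A boundary-driven fluid is studied in~\cite{Bdry}.
\end{enumerate}
Our statements differ from those in (\textit{iii}) in that neither the force nor the solution is chosen. The estimates of Doering and Foias~\cite{DF} also hold for all solutions, but they bound the dissipation from above.

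The work closest to our method is a rigidity theorem of Peralta-Salas and Slobodeanu~\cite{PS}: the 3D primitive equations have no non-trivial smooth steady solution with compact support. An earlier result of this type, for axisymmetric Euler flows without swirl, is due to Jiu and Xin~\cite{JX}. Such a theorem does not suffice for~\eqref{WAD}, because the limits in Remark~\ref{remFD} could a priori be unsteady, of regularity $H^1$ only, and supported up to the boundary. Proposition~\ref{field} is a quantitative form of this rigidity at the regularity given by~\eqref{energy}.

\subsection{Structure of the proof}

\subsubsection{The virial argument}
In a stationary state, the mean of the momentum equation tested against a fixed field vanishes. This is also the starting point of~\cite{DF}. For the Euler equations, linear test fields only show that a localised steady flow shares its energy equally between the three directions, see~\cite{CC}. In~\eqref{PE} the vertical velocity has no inertia. Testing against the horizontal dilation $x$ therefore gives the positive quantity $\|v\|_{L^2}^2$, together with boundary terms which contain the unknown pressure.

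\subsubsection{Removing the pressure}
Since $p$ does not depend on $z$, it is orthogonal to every field with zero vertical mean. We therefore multiply $x$ by a profile of mean zero, which is close to $1$ except near the bottom. There $v$ and $w$ are small by Hardy's inequality, and the error is a small multiple of $\|\nabla^sv\|_{L^2}^2$. This is the quantity controlled by~\eqref{energy}.

Hardy's inequality is used in this way in Kato's criterion~\cite{Kat}. For $s=1$ a layer of a single thickness gives no smallness, and we spread the correction over logarithmically many scales as in Hopf's extension~\cite{Hop}. For $s\geqslant2$ one layer gains a power. Hyperviscosity was used in~\cite{Lat} to raise the regularity which the balance relation controls uniformly in the inviscid limit, and it plays the same role here.

\subsubsection{Organisation of the paper}
Section~\ref{sec2} contains the definitions and the Hardy inequalities. The test field is built in Section~\ref{sec3}. Theorems~\ref{mainDiss}, \ref{mainWAD} and~\ref{mainNS} are proved in Section~\ref{sec4}, and Theorem~\ref{mainFlux} in Section~\ref{sec5}. Proposition~\ref{exist} is proved in the Appendix.

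\section{Notation and preliminary results}\label{sec2}

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$, and $\nabla^sv$ for the tensor of all derivatives of order $s$. The notation $A\lesssim B$ means $A\leqslant CB$ with $C=C(D,h,s)$. The distances to the bottom and to the walls are measured by
\[
\sigma(x,z)\coloneqq1+\frac z{h(x)}\in(0,1)\,,\qquad\varrho(x)\coloneqq\operatorname{dist}(x,\partial D)\,.
\]
The function $\sigma$ is smooth on $\overline\Omega$.

\subsubsection{Function spaces}
The space of test fields is
\[
\mathcal{D}\coloneqq\Big\{\varphi\in\mathcal{C}^\infty(\overline\Omega,\mathbb{R}^2) : \varphi=0\text{ near }\Gamma,\ \ \nabla_x\cdot\int_{-h}^0\varphi\dd z=0\Big\}\,.
\]
Let $H$ and $V^s$ be its closures in $L^2$ and $H^s$. We assume that $\phi_n\in H$ in~\eqref{noise}. The Poincar\'e inequality in the variable $z$ shows that $\|\nabla^s\cdot\|$ is an equivalent norm on $V^s$, and the embedding $V^s\subset H$ is compact.

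For $v\in V^1$ we put $u=(v,w(v))$, with $w(v)$ given by~\eqref{w}. Then $\|u\|\lesssim\|\nabla v\|$. For $\varphi\in\mathcal{D}$ the nonlinear term is
\begin{equation}\label{Q}
Q(v;\varphi)\coloneqq\int_\Omega v\cdot(u\cdot\nabla\varphi)\,,\qquad|Q(v;\varphi)|\lesssim\|\nabla\varphi\|_{L^\infty}\|v\|\,\|\nabla v\|\,.
\end{equation}
If $v\in\mathcal{D}$, then $u$ is divergence-free, vanishes near $\Gamma$ and is tangent to the surface. Hence $Q(v;v)=0$.

\subsubsection{Solutions}
The weak form of~\eqref{PE} is the following: for all $\varphi\in\mathcal{D}$ and $t\geqslant0$,
\begin{equation}\label{weak}
(v(t)-v(0),\varphi)=\int_0^t\Big[Q(v;\varphi)-\nu(\nabla^sv,\nabla^s\varphi)-f(v^\perp,\varphi)+(F,\varphi)\Big]\dd t'+(\zeta(t),\varphi)\,.
\end{equation}

\begin{definition}\label{def}
A \emph{stationary solution} of~\eqref{PE} is a progressively measurable process $v$, on a filtered probability space carrying the Brownian motions $\beta_n$, such that:
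\begin{enumerate}
\item almost surely, $v$ is weakly continuous in $H$, belongs to $L^2_{\mathrm{loc}}(\mathbb{R}_+,V^s)$ and satisfies~\eqref{weak};
\item the law of $v$ is invariant under time shifts;
\item $\E\|\nabla^sv\|^2$ is finite and~\eqref{energy} holds.
\end{enumerate}
When $F=0$ and $\zeta=0$, a \emph{Leray--Hopf solution} is a path as in (\textit{i}) such that
\[
\|v(t)\|^2+2\nu\int_{t_0}^t\|\nabla^sv\|^2\dd t'\leqslant\|v(t_0)\|^2
\]
for $t_0=0$ and for almost every $t_0>0$, and for all $t\geqslant t_0$.
\end{definition}

\subsection{Deterministic preliminaries}

\begin{lemma}[Hardy inequalities]\label{hardy}
For every $v\in V^s$,
\[
\|\sigma^{-s}v\|+\|\sigma^{-s}w(v)\|+\|\varrho^{-s}v\|\lesssim\|\nabla^sv\|\,.
\]
\end{lemma}

\begin{proof}
By density we may take $v\in\mathcal{D}$. Let $y$ be smooth on $[0,L]$ and vanish near $0$, and let $k\geqslant1$. We integrate by parts and drop the boundary term at $L$, which is non-positive:
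\[
\int_0^L\frac{|y|^2}{\tau^{2k}}\dd\tau\leqslant\frac2{2k-1}\int_0^L\frac{|y|}{\tau^k}\,\frac{|y'|}{\tau^{k-1}}\dd\tau\,.
\]
The Cauchy--Schwarz inequality and induction give $\|\tau^{-s}y\|_{L^2(0,L)}\leqslant2^s\|y^{(s)}\|_{L^2(0,L)}$. We apply this to $v$ and to $w(v)$ on each vertical line, with $\tau=z+h(x)=h(x)\sigma$. Since $\partial_z^sw(v)=-\partial_z^{s-1}\nabla_x\cdot v$, the first two bounds follow.

For each $z$, the extension by zero of $v(\cdot,z)$ belongs to $\mathcal{C}_c^\infty(D)$. On a bounded Lipschitz domain, every $y\in\mathcal{C}_c^\infty(D)$ satisfies $\|\varrho^{-s}y\|_{L^2(D)}\lesssim\|\nabla_x^sy\|_{L^2(D)}$, by~\cite[Theorem~1.4.4.4]{Gri} and the Poincar\'e inequality. Integrating the square in $z$ gives the last bound.
\end{proof}

\subsection{Probabilistic preliminaries}

\begin{lemma}[Mean momentum balance]\label{mean}
For every stationary solution and every $\varphi\in\mathcal{D}$,
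\[
\E\,Q(v;\varphi)=\nu\,\E(\nabla^sv,\nabla^s\varphi)+f\,\E(v^\perp,\varphi)-(F,\varphi)\,.
\]
\end{lemma}

\begin{proof}
Take the expectation of~\eqref{weak} at $t=1$. Every term is integrable, by~\eqref{Q} and the finiteness of $\E\|\nabla^sv\|^2$. The left-hand side and the noise have mean zero, and the mean of the integrand does not depend on time.
\end{proof}

\section{Construction of the test field}\label{sec3}

The main estimate of the article is the following.

\begin{proposition}\label{field}
For every $R\geqslant16^s$ there exists $\Phi\in\mathcal{D}$ with the following properties, where $\Lambda=\Lambda(R)$.
\begin{enumerate}
\item For all $v\in V^s$,
\[
\big|Q(v;\Phi)-\|v\|^2\big|\lesssim\frac\Lambda R\,\|\nabla^sv\|^2\,.
\]
\item For all $v\in V^s$, $\displaystyle\int_\Omega|v||\Phi|\lesssim\|v\|+(\Lambda/R)^{1/2}\|\nabla^sv\|$.
\item $\|\Phi\|_{L^1}\lesssim1$, $\|\Phi\|\lesssim\Lambda$ and $\|\nabla^s\Phi\|^2\lesssim R\Lambda$.
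\item If $s=1$, then $\|\Phi\|_{\mathcal{C}^2(\overline\Omega)}\lesssim R^{3/2}$.
\end{enumerate}
\end{proposition}

We define the thickness $\delta$ of the layer and the size $\eta$ of the error by
\[
\delta\coloneqq R^{-1/2},\quad\eta\coloneqq\frac1{\log(1/\delta)}\quad\text{if }s=1\,,\qquad\quad
\delta\coloneqq R^{-\frac2{4s-1}},\quad\eta\coloneqq\delta^{2s-2}\quad\text{if }s\geqslant2\,.
\]
In both cases $\delta\leqslant\frac14$, $\eta\leqslant1$, and
\begin{equation}\label{param}
\eta\leqslant\frac{2\Lambda}R\,,\qquad\delta^{-2s-1}\leqslant R\Lambda\,,\qquad\delta^{-1/2}\leqslant\Lambda\,.
\end{equation}
For $s=1$ the last two inequalities follow from $\log R\leqslant\sqrt R$.

\subsection{The vertical profile}

\begin{lemma}\label{profile}
There exists $g\in\mathcal{C}^\infty([0,1])$ which vanishes on $[0,\delta]$, has mean zero, and satisfies
\begin{gather}
|1-g(\sigma)|+|g'(\sigma)|\lesssim\eta\,\sigma^{-2s}\,,\qquad|1-g(\sigma)|\lesssim\sqrt\eta\,\sigma^{-s}\,,\label{g1}\\
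\|g\|_{L^1}\leqslant2\,,\qquad\|g\|_{L^\infty}\lesssim\eta\,\delta^{1-2s}\,,\qquad|g^{(k)}(\sigma)|\lesssim\sigma^{-k-1}\quad(0\leqslant k\leqslant s+1)\,.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Fix a smooth non-decreasing function $\psi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set $\psi_\delta(\sigma)=\psi(\sigma/\delta)$ and $m=\int_0^1\psi_\delta\leqslant1$. We take $g=\psi_\delta-q$, where $q\geqslant0$ vanishes on $[0,\delta]$ and has integral $m$. Then $g$ has mean zero and $\|g\|_{L^1}\leqslant2$.

\emph{The case $s\geqslant2$.} We choose $q=m\psi_\delta'$. Then $g=1$ on $[2\delta,1]$, and $|g^{(k)}|\lesssim\delta^{-k-1}$ on $[\delta,2\delta]$. All the bounds follow from the identities
\[
\delta^{-2}=\eta\,\delta^{-2s}\,,\qquad\delta^{-1}=\sqrt\eta\,\delta^{-s}=\eta\,\delta^{1-2s}\,.
\]

\emph{The case $s=1$.} We choose $q=a\psi_\delta/\sigma$, where $a$ is determined by $\int_0^1q=m$. Since $\delta\leqslant\frac14$,
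\[
\int_0^1\frac{\psi_\delta}\sigma\dd\sigma\geqslant\log\frac1{2\delta}\geqslant\frac1{2\eta}\,,
\]
so that $a\leqslant2\eta$. We also have $\delta\leqslant\eta$. Therefore
\[
0\leqslant1-g\leqslant\mathbf{1}_{[0,2\delta]}+\frac{2\eta}\sigma\leqslant\frac{4\eta}\sigma\,,\qquad
|g'|\leqslant\psi_\delta'\Big(1+\frac{2\eta}\delta\Big)+\frac{2\eta}{\sigma^2}\lesssim\frac\eta{\sigma^2}\,,
\]
which gives~\eqref{g1}. Moreover $|g|\leqslant1+2\eta/\delta\leqslant3\eta/\delta$. The last bound in~\eqref{g2} follows from the Leibniz rule, since $|\psi_\delta^{(k)}|\lesssim\sigma^{-k}$ and $a\leqslant2$.
\end{proof}

\subsection{The corrected dilation}

\begin{proof}[Proof of Proposition~\ref{field}]
Let $\chi\in\mathcal{C}_c^\infty(D)$ be a mollification at scale $\delta/4$ of the indicator function of $\{x\in D:\varrho(x)>\delta/2\}$. Then $0\leqslant\chi\leqslant1$, $\chi=1$ where $\varrho\geqslant\delta$, and $|\nabla^k\chi|\lesssim\delta^{-k}$ for $k\leqslant s+1$. We define
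\begin{equation}\label{Phi}
\Phi(x,z)\coloneqq\chi(x)\,g(\sigma(x,z))\,x\,.
\end{equation}
This field is smooth and vanishes near $\Gamma$. Moreover
\[
\int_{-h(x)}^0\Phi(x,z)\dd z=\chi(x)h(x)\,x\int_0^1g(\sigma)\dd\sigma=0\,,
\]
so $\Phi\in\mathcal{D}$.

(\textit{i}) Since $u\cdot\nabla x=v$, we have
\[
Q(v;\Phi)=\int_\Omega\chi g|v|^2+\int_\Omega\chi g'\,(x\cdot v)(u\cdot\nabla\sigma)+\int_\Omega g\,(x\cdot v)(v\cdot\nabla_x\chi)\,.
\]
We write $1-\chi g=(1-g)+(1-\chi)g$. Since $x$ and $\nabla\sigma$ are bounded and $|v|\leqslant|u|$,
\[
\big|Q(v;\Phi)-\|v\|^2\big|\lesssim\int_\Omega\big(|1-g|+|g'|\big)|u|^2+\frac{\|g\|_{L^\infty}}\delta\int_{\Omega\cap\{\varrho<\delta\}}|v|^2\,.
\]
By~\eqref{g1} the first term is $\lesssim\eta\|\sigma^{-s}u\|^2$. By~\eqref{g2} the second is at most
\[
\|g\|_{L^\infty}\delta^{2s-1}\|\varrho^{-s}v\|^2\lesssim\eta\|\varrho^{-s}v\|^2\,.
\]
We conclude by Lemma~\ref{hardy} and~\eqref{param}.

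(\textit{ii}) By~\eqref{g1}, $|\Phi|\lesssim1+\sqrt\eta\,\sigma^{-s}$. The claim follows from the Cauchy--Schwarz inequality, Lemma~\ref{hardy} and~\eqref{param}.

(\textit{iii}) and (\textit{iv}) The $L^1$ bound follows from $\|g\|_{L^1}\leqslant2$. For $k\leqslant s+1$, the Leibniz rule, the chain rule and~\eqref{g2} give
\[
|\nabla^k\Phi|\lesssim\sum_{i+j\leqslant k}\delta^{-i}\sigma^{-j-1}\mathbf{1}_{\sigma\geqslant\delta}\lesssim\delta^{-k}\sigma^{-1}\mathbf{1}_{\sigma\geqslant\delta}\,.
\]
Hence $\|\nabla^k\Phi\|^2\lesssim\delta^{-2k-1}$ and $\|\nabla^k\Phi\|_{L^\infty}\lesssim\delta^{-k-1}$. It remains to use~\eqref{param}, and $\delta^{-3}=R^{3/2}$ when $s=1$.
\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{The dissipation estimates}

\begin{proof}[Proof of Theorem~\ref{mainDiss} (i)]
Let $\Phi$ be given by Proposition~\ref{field} with $R=\Rey=U/\nu$. This number is deterministic, so Lemma~\ref{mean} applies to $\Phi$. Set
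\[
A\coloneqq\frac\Lambda R\,\E\|\nabla^sv\|^2=\frac{\Lambda\mathcal{E}}U\,.
\]
Proposition~\ref{field} and the Cauchy--Schwarz inequality give
\begin{align*}
\E\,Q(v;\Phi)&\geqslant U^2-CA\,,&
\nu\,|\E(\nabla^sv,\nabla^s\Phi)|&\lesssim(\nu\mathcal{E}R\Lambda)^{1/2}=U\sqrt A\,,\\
|(F,\Phi)|&\lesssim\|F\|_{L^\infty}\,,&
|\E(v^\perp,\Phi)|&\lesssim U+\sqrt A\,.
\end{align*}
Inserting these bounds in Lemma~\ref{mean}, we get
\[
U^2\lesssim A+U\sqrt A+|f|(U+\sqrt A)+\|F\|_{L^\infty}\,.
\]
By Young's inequality, $U^2\leqslant C_1(A+f^2+\|F\|_{L^\infty})$ for some constant $C_1$. If $U^2\geqslant2C_1(f^2+\|F\|_{L^\infty})$, then $A\geqslant U^2/(2C_1)$, which is the claim.
\end{proof}

\begin{remark}
This proof does not use~\eqref{energy}, and it extends to stratified fluids. If $\partial_zp=b$, where $b$ is a buoyancy, jointly stationary with $v$, and $|b|\leqslant B$, then Lemma~\ref{mean} has the additional term $-\E(b,w(\varphi))$. Let $G(\sigma)=\int_0^\sigma g$, so that $|G|\leqslant2$. Then $w(\Phi)=-\nabla_x\cdot(\chi hG(\sigma)x)$, hence $|w(\Phi)|\lesssim1+|\nabla\chi|+|g|$ and $\|w(\Phi)\|_{L^1}\lesssim1$. So Theorem~\ref{mainDiss}~(\textit{i}) holds with $\|F\|_{L^\infty}+B$ in place of $\|F\|_{L^\infty}$.
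\end{remark}

\begin{proof}[Proof of Theorem~\ref{mainDiss} (ii)]
We again take $R=U/\nu$. The energy inequality gives
\[
\|v(t)\|\leqslant U\,,\qquad\nu\int_0^t\|\nabla^sv\|^2\dd t'\leqslant U^2\,,\qquad t\|v(t)\|^2\leqslant\int_0^t\|v\|^2\dd t'\,.
\]
By~\eqref{weak} with $\varphi=\Phi$ and Proposition~\ref{field},
\[
t\|v(t)\|^2\lesssim U\|\Phi\|+\frac\Lambda R\frac{U^2}\nu+U\sqrt{\nu t}\,\|\nabla^s\Phi\|\lesssim U\Lambda+U\sqrt{U\Lambda t}=U^2\big(T_*+\sqrt{T_*t}\big)\,.
\]
This proves the estimate for $t\geqslant T_*$. For $t\leqslant T_*$ it follows from $\|v(t)\|\leqslant U$.
\end{proof}

\subsection{Weak anomalous dissipation}

\begin{proof}[Proof of Theorem~\ref{mainWAD}]
Let $U^2=\E\|v\|^2$. We may assume $U^2\geqslant1+Cf^2$, with $C$ as in Theorem~\ref{mainDiss}, since otherwise there is nothing to prove. Then $\Rey\geqslant1/\nu\geqslant16^s$. By~\eqref{energy} we have $\mathcal{E}\leqslant\varepsilon$, so Theorem~\ref{mainDiss}~(\textit{i}) yields
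\[
U^3\lesssim\varepsilon\,\Lambda(U/\nu)\,.
\]
For $s=1$ this reads $\nu U^2\log(U/\nu)\lesssim\varepsilon$, and (\textit{i}) follows because $U\geqslant1$. For $s\geqslant2$ we raise the inequality to the power $4s-1$ and obtain $U^{12s-6}\lesssim\varepsilon^{4s-1}\nu^{-3}$, which is (\textit{ii}).
\end{proof}

\subsection{The Navier--Stokes equations in a thin basin}\label{secNS}
The divergence-free test fields for~\eqref{NS} are the fields $(\varphi,w(\varphi))$ with $\varphi\in\mathcal{D}$. Stationary solutions are defined as in Definition~\ref{def}, with $s=1$, $f=0$ and $F=0$, after replacing $(v,\varphi)$, $(\nabla v,\nabla\varphi)$ and $Q(v;\varphi)$ by
\begin{gather*}
(v,\varphi)+\lambda^2(w,w(\varphi))\,,\qquad(\nabla v,\nabla\varphi)+\lambda^2(\nabla w,\nabla w(\varphi))\,,\\
Q(v;\varphi)+\lambda^2\int_\Omega w\,u\cdot\nabla w(\varphi)\,,
\end{gather*}
where $w=w(v)$. The spaces $H$ and $V^1$ are replaced by the completions of $\mathcal{D}$ for the first two forms, and the noise term is unchanged. The energy inequality becomes
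\begin{equation}\label{energyNS}
\nu\,\E\left[\|\nabla v\|^2+\lambda^2\|\nabla w\|^2\right]\leqslant\varepsilon\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainNS}]
Let $\Phi$ be given by Proposition~\ref{field} with $R=(\nu+\lambda)^{-1/2}\geqslant16$. As in Lemma~\ref{mean},
\[
\E\,Q(v;\Phi)=\nu\,\E(\nabla v,\nabla\Phi)+\nu\lambda^2\,\E(\nabla w,\nabla w(\Phi))-\lambda^2\,\E\int_\Omega w\,u\cdot\nabla w(\Phi)\,.
\]
Since $\Phi$ vanishes near the bottom, \eqref{w} and Proposition~\ref{field}~(\textit{iv}) show that $\nabla\Phi$ and $\nabla w(\Phi)$ are bounded by $CR^{3/2}$. Using Proposition~\ref{field}~(\textit{i}), the bound $\|u\|\lesssim\|\nabla v\|$ and~\eqref{energyNS}, we find
\[
\nu\,\E\|v\|^2\lesssim\frac\varepsilon{\log R}+\nu^{3/2}R^{3/2}\sqrt\varepsilon+\lambda^2R^{3/2}\varepsilon\,.
\]
We also have $\nu\lambda^2\,\E\|w\|^2\lesssim\lambda^2\varepsilon$. As $\nu\leqslant R^{-2}$ and $\lambda\leqslant R^{-2}$, each of these terms is $\lesssim(1+\varepsilon)/\log R$.
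\end{proof}

\section{Properties of the energy flux}\label{sec5}

Let $F=0$ and let $(e_n)\subset\mathcal{D}$ be an orthonormal basis of $H$. Denote by $P_N$ the orthogonal projection on $E_N=\operatorname{span}(e_1,\dots,e_N)$, and set
\[
\varepsilon_N\coloneqq\frac12\sum_{n\geqslant1}\|P_N\phi_n\|^2\,,\qquad K_N\coloneqq\max_{\varphi\in E_N\setminus\{0\}}\frac{\|\nabla^s\varphi\|}{\|\varphi\|}\,.
\]
The flux is the mean rate at which the inviscid terms remove energy from $E_N$:
\begin{equation}\label{flux}
\Pi_N\coloneqq-\E\int_0^1\Big[Q(v;P_Nv)-f(v^\perp,P_Nv)\Big]\dd t\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainFlux}]
By~\eqref{weak} and the finite-dimensional It\^o formula,
\[
\tfrac12\,\mathrm{d}\|P_Nv\|^2=\Big[Q(v;P_Nv)-f(v^\perp,P_Nv)-\nu(\nabla^sv,\nabla^sP_Nv)+\varepsilon_N\Big]\dd t+(P_Nv,\mathrm{d}\zeta)\,.
\]
We integrate over $[0,1]$. The left-hand side and the stochastic integral are integrable with mean zero, and the viscous term is integrable. Hence the expectation in~\eqref{flux} exists, and
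\[
|\Pi_N-\varepsilon_N|=\nu\,|\E(\nabla^sv,\nabla^sP_Nv)|\leqslant K_N\big(\varepsilon\,\nu\,\E\|v\|^2\big)^{1/2}
\]
by~\eqref{energy}. Theorem~\ref{mainWAD} provides a positive function $a(\nu)\to0$ such that $\nu\,\E\|v\|^2\leqslant a(\nu)$ for all stationary solutions. For small $\nu$, let $N_\nu$ be the largest integer $N\leqslant1/\nu$ with $K_N\leqslant a(\nu)^{-1/4}$. Then $N_\nu\to\infty$. Since $K_N$ and $\varepsilon_N$ are non-decreasing, for $N_0\leqslant N\leqslant N_\nu$ we have
\[
|\Pi_N-\varepsilon|\leqslant\varepsilon-\varepsilon_{N_0}+\sqrt\varepsilon\,a(\nu)^{1/4}\,.
\]
We let $\nu\to0$ and then $N_0\to\infty$.
\end{proof}

\appendix

\section{Existence of stationary solutions}

We follow the compactness method of~\cite{FG}. Constants may now depend on all the parameters of the equation.

\begin{proof}[Proof of Proposition~\ref{exist}]
Choose the basis $(e_n)$ so that its span is dense in $\mathcal{D}$ for the $\mathcal{C}^{s+1}$ norm. Let $v_N\in E_N$ solve~\eqref{weak} for all $\varphi\in E_N$. Since $Q(v_N;v_N)=0$,
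\[
\mathrm{d}\|v_N\|^2+2\nu\|\nabla^sv_N\|^2\dd t=2\big(\varepsilon_N+(F,v_N)\big)\dd t+2(v_N,\mathrm{d}\zeta)\,.
\]
By the Poincar\'e inequality, the solution starting from $0$ is global and has bounded second moments. The Krylov--Bogolyubov argument then gives a stationary solution with finite second moment, still denoted by $v_N$. The above identity and the Burkholder--Davis--Gundy inequality yield
\begin{equation}\label{gal}
\nu\,\E\|\nabla^sv_N\|^2=\varepsilon_N+\E(F,v_N)\leqslant C\,,\qquad\E\sup_{t\leqslant T}\|v_N(t)\|^2\leqslant C_T\,,
\end{equation}
uniformly in $N$.

By~\eqref{Q}, the drift of $(v_N,e_n)$ is at most $C_n(1+\|v_N\|)(1+\|\nabla^sv_N\|)$. Its $L^2(0,T)$ norm thus has bounded expectation, and each coordinate is tight in $\mathcal{C}^0(\mathbb{R}_+)$. Since $V^s\subset H$ is compact, the norm of $I-P_M:V^s\to H$ tends to zero as $M\to\infty$. Together with~\eqref{gal}, this shows that $v_N$ is tight in $L^2_{\mathrm{loc}}(\mathbb{R}_+,H)$. By the theorems of Prokhorov and Skorokhod we may assume, along a subsequence, that almost surely $v_N\to v$ in this space, and that the coordinates and the noises converge locally uniformly.

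Fix $T$. By~\eqref{gal} and Fatou's lemma, almost surely some further random subsequence is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V^s)$. So $v$ belongs to this space and is weakly continuous in $H$. Along this subsequence, $\nabla^sv_N$ and $w(v_N)$ converge weakly in $L^2((0,T)\times\Omega)$, while $v_N$ converges strongly. Each product in $Q$ contains a strongly convergent factor. We can therefore pass to the limit in~\eqref{weak} for $\varphi=e_n$, and then extend it to all $\varphi\in\mathcal{D}$ by density.

Stationarity, and the independence of the future increments of the noise from the past of the solution and of the noise, are preserved under convergence in law. Finally $\int_0^1(F,v_N)\dd t$ is uniformly integrable, so~\eqref{energy} follows from~\eqref{gal} by lower semicontinuity.
\end{proof}

The same proof applies to~\eqref{NS}, with the forms of Section~\ref{secNS}. The It\^o correction is still at most $\varepsilon$, because the new energy norm dominates the $L^2$ norm of $v$.

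\end{document}
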